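# The Proportionality Principle of Simplicial Volume and Measure Equivalence

Claude

*Autonomous unpublished manuscript*

## Introduction

Many invariants of closed manifolds behave like a volume: they are multiplicative under finite coverings, and they seem to be spread evenly over the universal covering. For the Euler characteristic, the Gauß–Bonnet formula explains this. The simplicial volume $\|M\|$, i.e., the $\ell^1$-seminorm of the real fundamental class, is not defined by a local formula. Nevertheless, it obeys the following law.

**Theorem (Proportionality Principle).** *If the universal coverings of two oriented closed connected Riemannian manifolds $M$ and $N$ are isometric, then $\|M\|/\operatorname{vol}(M)=\|N\|/\operatorname{vol}(N)$.*

This goes back to Gromov [Gr] and Thurston [T1]. Strohm [St] completed Thurston's argument, and Bucher-Karlsson [B1] and Frigerio [Fri] completed Gromov's. Versions for non-compact manifolds are due to Löh and Sauer [LS] and to Franceschini [Fra].

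Write $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. The isometries $\widetilde M\to\widetilde N$ form a *coupling*: a measure space with commuting actions of $\Gamma$ and $\Lambda$, both of finite covolume. In these terms the theorem says
$$\frac{\|M\|}{\operatorname{covol}(\Gamma)}=\frac{\|N\|}{\operatorname{covol}(\Lambda)}.\tag{P}$$
Gaboriau [G1] proved that the $L^2$-Betti numbers of groups satisfy the corresponding identity for *every* coupling. This leads to the following problem [BFS, Question 1.14].

**Question (Bader, Furman, Sauer).** *Does* (P) *hold for every coupling between the fundamental groups of two oriented closed aspherical manifolds?*

Bader, Furman and Sauer proved (P) for ergodic $L^1$-couplings of word-hyperbolic groups [BFS, Theorem 1.10]. Löh and Pagliantini adapted their method to bounded couplings and the integral foliated simplicial volume [LP].

We first extend the principle by replacing isometries with random maps, i.e., equivariant families of maps parametrised by a coupling (Definition 2.1). No asphericity, hyperbolicity or ergodicity is needed, and the maps need not be proper or inverse to each other.

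**Theorem A (Proportionality Principle for Random Maps).** *Let $M$ and $N$ be oriented closed connected Riemannian manifolds of dimension $n\ge2$, and let $\Omega$ be a coupling of their fundamental groups. Suppose there are random maps $\widetilde M\to\widetilde N$ and $\widetilde N\to\widetilde M$ over $\Omega$ whose local Lipschitz constants are in $L^{n-1}$. Then* (P) *holds.*

**Theorem B (Nonpositive Curvature).** *Let $M$ and $N$ be oriented closed connected manifolds of dimension $n\ge 2$ and of nonpositive sectional curvature.*

1. *Every $L^{n-1}$-coupling of the fundamental groups satisfies* (P).
2. *If $r\ge1$ and neither universal covering contains a flat of dimension $r+1$, then every $L^r$-coupling satisfies* (P).

The second part uses a recent preprint of Peteranderl [P], on which nothing else depends. We also obtain (P) for $L^2$-couplings of arbitrary aspherical $3$-manifolds.

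We then show that the question has a negative answer, even for couplings that lie in $L^p$ for all $p<1$.

**Theorem C (Failure of Proportionality).**

1. *For $n=6$ and for each $n\ge8$, there are oriented closed aspherical $n$-manifolds $M_0,M_1,\dots$ with $\|M_k\|\to\infty$ such that any two of their fundamental groups admit a weak-$L^1$-coupling with a common fundamental domain.*
2. *There are two aspherical surface bundles over surfaces that have different simplicial volumes and whose fundamental groups admit such a coupling.*

A common fundamental domain means that the groups are orbit equivalent and that the covolumes agree. So (P) does not even hold up to a constant depending on the dimension.

Chapter 1 expresses the simplicial volume through chains parametrised by a coupling. Theorems A and B are proved in Chapter 2. Chapter 3 contains the proof of Theorem C and a list of what remains open; it needs only Section 1.1.

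Unless stated otherwise, manifolds are smooth, oriented, closed, connected and of positive dimension. The surface of genus $g$ is $\Sigma_g$, and $C$ denotes constants that may change from line to line. We use the following facts [Gr].

- A map $M\to N$ of degree $d$ gives $\|M\|\ge|d|\,\|N\|$. Moreover, $\|M\times N\|\ge\|M\|\,\|N\|$.
- The simplicial volume is positive for hyperbolic manifolds and zero for manifolds with amenable fundamental group.
- (Mapping theorem.) The number $\|M\|$ is the $\ell^1$-seminorm of the image of $[M]$ in $H_*(\pi_1(M);\mathbb R)$.

## 1 Couplings

*We introduce $\ell^1$-chains depending on a point of a coupling. They compute the simplicial volume and can be moved isometrically from one group to the other. This is a version of the induction of Monod and Shalom [MS], in the homological form used in [BFS].*

### 1.1 Definitions

A *coupling* of finitely generated groups $\Gamma$ and $\Lambda$ is a standard Borel space $\Omega$ with a non-zero $\sigma$-finite measure $\mu$ and a measure preserving Borel action of $\Gamma\times\Lambda$, such that both factors act freely with Borel fundamental domains $X_\Gamma$ and $X_\Lambda$ of finite measure. We put $\operatorname{covol}(\Gamma)=\mu(X_\Gamma)$ and $\operatorname{covol}(\Lambda)=\mu(X_\Lambda)$. If one of the groups is amenable, so is the other [Fu]. We will often use that the integral of an invariant function over a fundamental domain is independent of the domain.

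Define $\varphi_\omega\colon\Gamma\to\Lambda$ and $\psi_\omega\colon\Lambda\to\Gamma$ by
$$\varphi_\omega(\gamma)=\lambda\iff\omega\in(\gamma,\lambda)X_\Lambda,\qquad \psi_\omega(\lambda)=\gamma\iff\omega\in(\gamma,\lambda)X_\Gamma .$$
Then $\varphi_{(\gamma,\lambda)\omega}(\gamma\gamma')=\lambda\varphi_\omega(\gamma')$, and likewise for $\psi$.

The coupling is an *$L^p$-coupling* if, for suitable fundamental domains, all word distances $\omega\mapsto\operatorname{dist}(\varphi_\omega(\gamma),\varphi_\omega(\gamma'))$ lie in $L^p(X_\Lambda)$ and the corresponding functions for $\psi$ lie in $L^p(X_\Gamma)$. It is a *weak-$L^1$-coupling* if each of these functions exceeds $t$ only on a set of measure $O(1/t)$. By equivariance and the triangle inequality, it suffices to consider the case that $\gamma=1$ and $\gamma'$ is a generator.

### 1.2 Random chains

Call a countable set $S$ *free* if one of the two groups acts freely on it and the other one trivially. Let $S_0$ be a set of orbit representatives. The action of $\Gamma\times\Lambda$ on $\Omega\times S$ is free. A fundamental domain is $D_S=X_\Lambda\times S_0$ if $\Gamma$ acts freely on $S$, and $D_S=X_\Gamma\times S_0$ if $\Lambda$ does. Let $\mathcal L(S)$ be the space of invariant measurable functions $u\colon\Omega\times S\to\mathbb R$ with $\|u\|=\int_{D_S}|u|<\infty$, modulo null functions.

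A *random operator* between free sets $S$ and $S'$ is an invariant Borel function $F\colon\Omega\times S\times S'\to\mathbb Z$ such that every sum $F_\omega s=\sum_{s'}F(\omega,s,s')s'$ is finite. We write $|F_\omega s|$ for its $\ell^1$-norm and put
$$(Fu)(\omega,s')=\sum_s u(\omega,s)F(\omega,s,s').$$
Each of the conditions $(\omega,s)\in D_S$ and $(\omega,s')\in D_{S'}$ describes a fundamental domain in $\Omega\times S\times S'$. Hence
$$\|Fu\|\le\int_{D_S}|u(\omega,s)|\cdot|F_\omega s| ,\tag{1}$$
and the sum defining $Fu$ converges absolutely almost everywhere if the right hand side is finite. This applies in two cases:

- $F$ is *bounded*, i.e., $\sup|F_\omega s|<\infty$, and $u\in\mathcal L(S)$ is arbitrary.
- $S$ consists of finitely many free $\Gamma$-orbits, $u$ is bounded, and $F$ is *integrable*, i.e., $\int_{X_\Lambda}|F_\omega s|\,d\mu<\infty$ for every $s$.

In both cases Fubini's theorem gives $G(Fu)=(GF)u$ for bounded $G$. The same identity holds if $u$ is bounded, $F$ is the boundary operator of a free cocompact $\Gamma$-complex, and $G$ is integrable.

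In particular, the usual boundary operators turn $\mathcal L(\Gamma^{*+1})$ and $\mathcal L(\Lambda^{*+1})$ into normed chain complexes. Their homology carries the quotient seminorm.

**Lemma 1.1.** *Applying $\varphi_\omega$ to all entries of a tuple induces a seminorm preserving map $\varphi_*\colon H_*(\mathcal L(\Gamma^{*+1}))\to H_*(\mathcal L(\Lambda^{*+1}))$.*

*Proof.* By (1), $\varphi$ and $\psi$ give chain maps of norm at most $1$. Write $\gamma'=\psi_\omega\varphi_\omega(\gamma)$. The prism operator
$$(\gamma_0,\dots,\gamma_k)\mapsto\sum_i(-1)^i(\gamma_0,\dots,\gamma_i,\gamma_i',\dots,\gamma_k')$$
is a bounded random operator. So $\psi_*\varphi_*$ is the identity on homology. ∎

### 1.3 Computing the simplicial volume

Choose a smooth triangulation of $M$, order its vertices, and lift it to $\widetilde M$. Let $S_k(M)$ be the free $\Gamma$-set of $k$-simplices of $\widetilde M$, and let $C_*(\widetilde M)$ be the integral simplicial chain complex. An equivariant map $v\colon S_0(M)\to\Gamma$ defines the chain map
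$$j_M\colon C_*(\widetilde M)\to\mathbb Z[\Gamma^{*+1}],\qquad [s_0,\dots,s_k]\mapsto(v(s_0),\dots,v(s_k)).$$
The orientation signs form a cycle $o_M\in\mathcal L(S_{\dim M}(M))$ that does not depend on $\omega$. Put $z_M=j_Mo_M$. We use the same notation for $N$, with the roles of the groups exchanged.

**Lemma 1.2.** *Let $\delta\colon\Omega\to\mathbb R$ be invariant and integrable over $X_\Lambda$. Then the class $[\delta z_M]$ has seminorm $\|M\|\int_{X_\Lambda}|\delta|\,d\mu$.*

*Proof.* Let $\ell_*$ be the complex of $\Gamma$-invariant functions on $\Gamma^{*+1}$ that are summable over orbit representatives. It is the completion of the standard complex computing $H_*(\Gamma;\mathbb R)$, in which $z_M$ represents the image of $[M]$. Every boundary in $\ell_*$ is a limit of boundaries of finite chains. So the mapping theorem shows that $[z_M]\in H_*(\ell_*)$ has seminorm $\|M\|$.

Put $a=\int_{X_\Lambda}|\delta|\,d\mu$. The chain map $\ell_*\to\mathcal L(\Gamma^{*+1})$, $y\mapsto\delta y$, has norm at most $a$. The chain map
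$$\mathcal L(\Gamma^{*+1})\to\ell_*,\qquad u\mapsto\int_{X_\Lambda}\operatorname{sgn}(\delta(\omega))\,u(\omega,\cdot)\,d\mu,$$
has norm at most $1$ and sends $\delta z_M$ to $az_M$. These two maps give the two inequalities. ∎

## 2 The Proportionality Principle

*As in [BFS], the strategy is to show that induction takes one fundamental class to an integral multiple of the other. In place of their subdivision in hyperbolic groups, we subdivide at a random scale, and we control the top degree by non-amenability. Applications follow in Section 2.3, and the exponent $n-1$ is discussed in Section 2.4.*

### 2.1 Discretising random maps

**Definition 2.1.** A *random map* over $\Omega$ is a family of locally Lipschitz maps $f_\omega\colon\widetilde M\to\widetilde N$, jointly Borel in both variables, with $f_{(\gamma,\lambda)\omega}(\gamma x)=\lambda f_\omega(x)$. Its *local Lipschitz constants are in $L^p$* if
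$$\int_{X_\Lambda}\operatorname{Lip}(f_\omega|_D)^p\,d\mu<\infty\quad\text{for every compact }D\subset\widetilde M.$$
A *random chain map* is a family of chain maps $F_\omega\colon C_*(\widetilde M)\to C_*(\widetilde N)$ that sends vertices to vertices and is a random operator in each degree. It is *admissible* if it is integrable in all degrees below $\dim N$.

**Proposition 2.2.** *For every random map $f$ there is a random chain map $F$ with*
$$|F_\omega s|\le C\,(1+\operatorname{Lip}(f_\omega|_s))^k\qquad\text{for all }s\in S_k(M).$$

*Proof.* Let $\nu\colon\widetilde N\to S_0(N)$ assign to a point the vertex with the largest barycentric coordinate, ties being broken by the vertex order. This map is Borel and equivariant. The largest coordinate is at least $1/(\dim N+1)$, and the coordinates are uniformly continuous. So there is an $\varepsilon>0$ such that $\nu$ maps every set of diameter less than $\varepsilon$ into the vertex set of one simplex.

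Let $K^r$ be the edgewise subdivision [EG] of the triangulation of $\widetilde M$ at scale $2^{-r}$. On the ordered simplex $\{1\ge x_1\ge\dots\ge x_k\ge0\}$ it is cut out by the hyperplanes $x_i\in2^{-r}\mathbb Z$ and $x_i-x_j\in2^{-r}\mathbb Z$, and it has $2^{rk}$ simplices of dimension $k$. These subdivisions are nested. Every simplex of $K^r$ has diameter at most $C_02^{-r}$ and contains a bounded number of simplices of $K^{r+1}$. Let $\operatorname{sd}\colon C_*(K^r)\to C_*(K^{r+1})$ be the subdivision map.

We regard all these chains as elements of the complex of alternating tuples of points that lie in a common simplex of $K^0$. Coning from the barycentre $b_s$, define inductively
$$T_rs=b_s*(\operatorname{sd}s-s-T_r\partial s)\qquad\text{for simplices $s$ of }K^r.$$
This chain consists of a bounded number of tuples in $s$, and $\partial T_r+T_r\partial=\operatorname{sd}-\operatorname{id}$. Thus $D_r=\sum_{i<r}T_i\operatorname{sd}^i$ satisfies $\partial D_r+D_r\partial=\operatorname{sd}^r-\operatorname{id}$.

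We now let the scale depend on the simplex, as in the usual proof of excision [H, Proposition 2.21]. For $s\in S_k(M)$, let $r(s)=r_\omega(s)$ be the least $r\ge0$ with $C_02^{-r}\operatorname{Lip}(f_\omega|_s)<\varepsilon$. The faces $\partial_is$ satisfy $r(\partial_is)\le r(s)$. Put $D_\omega s=D_{r(s)}s$. Then $R_\omega=\operatorname{id}+\partial D_\omega+D_\omega\partial$ is a chain map, and
$$R_\omega s=\operatorname{sd}^{r(s)}s-\sum_i(-1)^i\bigl(D_{r(s)}-D_{r(\partial_is)}\bigr)\partial_is .$$
Each tuple in the $i$-th summand lies in a simplex of $K^l$ inside $\partial_is$, for some $l\ge r(\partial_is)$. Hence $f_\omega$ maps every tuple of $R_\omega s$ to a set of diameter less than $\varepsilon$.

Vertices are fixed by $R_\omega$, and for $k\ge1$,
$$|R_\omega s|\le2^{r(s)k}+C\sum_{l<r(s)}2^{l(k-1)}\le C\,2^{r(s)k}\le C\,(1+\operatorname{Lip}(f_\omega|_s))^k.$$
Define $F_\omega s$ by applying $\nu\circ f_\omega$ to all entries of $R_\omega s$. Every step is Borel in $\omega$ and equivariant. ∎

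### 2.2 Proof of the proportionality principle

**Theorem 2.3 (Degree Formula).** *Let $\Lambda$ be non-amenable, and suppose there is an admissible random chain map $F$ from $M$ to $N$. If $\dim M>\dim N$, then $\|M\|=0$. If $\dim M=\dim N$, then there is an invariant function $\delta\colon\Omega\to\mathbb Z$ with $Fo_M=\delta o_N$, and*
$$\|M\|\cdot\operatorname{covol}(\Lambda)=\|N\|\cdot\int_{X_\Gamma}|\delta|\,d\mu .$$

*Proof.* Let $n=\dim N$. The dual graph of the triangulation of $\widetilde N$ is connected, and $\Lambda$ acts freely on it with finite quotient. Since $\Lambda$ is non-amenable, every finite set $E$ of vertices has at least $|E|/C$ outgoing edges. Apply this to the superlevel sets of the absolute values of the coefficients of $y\in C_n(\widetilde N)$. Summing over the levels gives $|y|\le C|\partial y|$. Hence $|F_\omega s|\le C|F_\omega\partial s|$ in degree $n$. As $F$ vanishes above degree $n$, it is integrable in every degree.

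For $s=[s_0,\dots,s_k]$ define inductively
$$H_\omega s=\varphi_\omega(v(s_0))*\bigl(j_NF_\omega s-\varphi_\omega j_Ms-H_\omega\partial s\bigr),$$
where $\lambda*{}$ prepends $\lambda$ to each tuple. The bracket is a reduced cycle, so $\partial H+H\partial=j_NF-\varphi j_M$. By induction on the degree, $H$ is an integrable random operator. By Section 1.2 we may evaluate this identity on $o_M$, and we obtain
$$\varphi_*[z_M]=[j_NFo_M].$$
By Lemmas 1.1 and 1.2, the left hand side has seminorm $\|M\|\operatorname{covol}(\Lambda)$. If $\dim M>n$, the right hand side is zero.

Let $\dim M=n$. Then $\partial Fo_M=F\partial o_M=0$. For almost every $\omega$, the function $(Fo_M)(\omega,\cdot)$ is therefore a locally finite $n$-cycle on the connected manifold $\widetilde N$. Its coefficients are absolutely convergent sums of integers. Hence it equals $\delta(\omega)o_N$ for an integer $\delta(\omega)$. Since $Fo_M\in\mathcal L(S_n(N))$, the function $\delta$ is invariant and integrable over $X_\Gamma$. Lemma 1.2, applied to $N$, finishes the proof. ∎

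**Corollary 2.4.** *Suppose there are admissible random chain maps in both directions. If $\dim M=\dim N$, then* (P) *holds. If $\|M\|$ and $\|N\|$ are both positive, then $\dim M=\dim N$.*

*Proof.* If the groups are amenable, both simplicial volumes vanish. So let them be non-amenable. The second claim is then immediate from Theorem 2.3.

For the first claim we may assume, by symmetry, that $\|M\|>0$. Then $\|N\|>0$ by the degree formula. If the invariant set $\{\delta=0\}$ had positive measure, it would itself be a coupling, and its degree formula would give $\|M\|=0$. Thus $|\delta|\ge1$ almost everywhere, and
$$\|M\|\operatorname{covol}(\Lambda)\ge\|N\|\operatorname{covol}(\Gamma).$$
Since $\|N\|>0$, the same argument gives the opposite inequality. ∎

*Proof of Theorem A.* The chain maps provided by Proposition 2.2 are admissible. Apply Corollary 2.4. ∎

### 2.3 Applications

**Example 2.5 (The Classical Principle).** Let $\Omega$ be the set of isometries $\widetilde M\to\widetilde N$, assumed non-empty, with $(\gamma,\lambda)\omega=\lambda\omega\gamma^{-1}$. The isometry group of $\widetilde M$ contains a cocompact lattice and so is unimodular. Its Haar measure makes $\Omega$ a coupling, and Theorem A applies to the maps $\omega$ and $\omega^{-1}$.

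Let $D_M\subset\widetilde M$ and $D_N\subset\widetilde N$ be fundamental domains. Both $X_\Lambda\times D_M$ and $\{(\omega,x):\omega\in X_\Gamma,\ \omega(x)\in D_N\}$ are fundamental domains in $\Omega\times\widetilde M$. Hence $\operatorname{covol}(\Lambda)\operatorname{vol}(M)=\operatorname{covol}(\Gamma)\operatorname{vol}(N)$, and (P) is the classical principle.

*Proof of Theorem B.* Fix $y\in\widetilde N$. Send each vertex $x$ of $\widetilde M$ to $\varphi_\omega(v(x))y$, and extend over the ordered simplices by iterated geodesic coning. This defines a random map $f$. By convexity of the distance function, the Lipschitz constant of $f_\omega$ on a simplex is at most $C$ times the diameter of the image of its vertex set. So for an $L^p$-coupling the local Lipschitz constants are in $L^p$. The same works in the other direction, and Theorem A gives the first part.

For the second part we use Peteranderl's theorem [P]: in a proper cocompact Hadamard space without $(k+1)$-flats, $k\ge1$, integral $k$-cycles have integral fillings whose mass is bounded linearly in that of the cycle. We retract such a filling to a large ball and apply the Federer–Fleming deformation theorem. This shows that for $k\ge r$, every cycle $z\in C_k(\widetilde N)$ bounds a simplicial chain of norm at most $C|z|$.

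Proposition 2.2 gives a random chain map that is integrable up to degree $r$. We redefine it inductively in higher degrees. For $(\omega,s)$ in a fundamental domain, let $F_\omega s$ be the first chain, in a fixed enumeration, with boundary $F_\omega\partial s$ and norm at most $C|F_\omega\partial s|$. Then extend equivariantly. The result is admissible, the other direction is symmetric, and Corollary 2.4 applies. ∎

If $N$ is any aspherical manifold, there is an equivariant chain map $P\colon\mathbb Z[\Lambda^{*+1}]\to C_*(\widetilde N)$ sending group elements to vertices. Let $\Phi_N(t)$ be the maximum of $|P\sigma|$ over all tuples $\sigma$ of degree less than $\dim N$ and diameter at most $t$. It is finite because these tuples form finitely many orbits.

**Corollary 2.6.** *Let $M$ and $N$ be aspherical and of the same dimension. Suppose that $\Phi_N(\operatorname{diam}\varphi_\omega(E))$ is integrable over $X_\Lambda$ for every finite $E\subset\Gamma$, and that the symmetric condition holds. Then* (P) *holds. In particular, it holds for all $L^2$-couplings in dimension $3$.*

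*Proof.* The random chain map $P\varphi_\omega j_M$ is admissible, as is its counterpart.

An aspherical $3$-manifold group is virtually solvable or has at most quadratic Dehn function, by [E, Chapter 12] and geometrisation. In the first case both simplicial volumes vanish. In the second case we send pairs to shortest edge paths and triples to minimal fillings, which gives $\Phi_N(t)\le C(1+t)^2$. ∎

For word-hyperbolic groups, $\Phi_N$ can be chosen to grow linearly [BFS, Theorem 1.7]. This recovers the principle of Bader, Furman and Sauer.

### 2.4 The exponent

The exponent in Theorem A has to grow linearly with the dimension. The example rests on the cusp computation that also governs the integrability of non-uniform lattices [Sh].

**Proposition 2.7.** *For $n\ge4$ there are $n$-manifolds with $\|M\|>0=\|N\|$ and random maps in both directions whose local Lipschitz constants are in $L^p$ for all $p<\lfloor n/2\rfloor-1$.*

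*Proof.* Write $n=m_1+m_2$ with $m_i\ge\lfloor n/2\rfloor$. Let $M$ be a product of closed hyperbolic manifolds of dimensions $m_1$ and $m_2$, so that $\|M\|>0$. Let $V_i$ be a complete non-compact hyperbolic $m_i$-manifold of finite volume, and let $W_i\subset V_i$ be the complement of disjoint open horospherical cusp neighbourhoods. Let $N$ be the double of $W=W_1\times W_2$, with corners smoothed.

The boundary of $W$ is connected and contains a copy of each factor, so its fundamental group surjects onto $\pi_1(W)$. By van Kampen's theorem, the inclusion $\iota\colon W\to N$ and the folding map $\pi\colon N\to W$ are isomorphisms on fundamental groups. As $W$ is aspherical and $H_n(W)=0$, the mapping theorem gives $\|N\|=0$.

Both groups are lattices in $\Omega=\operatorname{Isom}^+(\mathbb H^{m_1})\times\operatorname{Isom}^+(\mathbb H^{m_2})$, which is thus a coupling. Let $\varrho\colon\widetilde M\to\widetilde W$ project, in each factor, the removed horoballs to their boundaries along the geodesics through their centres. Put
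$$f_\omega=\tilde\iota\circ\varrho\circ\omega,\qquad g_\omega=\omega^{-1}\circ\tilde\pi.$$
The maps $g_\omega$ are uniformly Lipschitz. On a fixed ball about $x$, the map $f_\omega$ has Lipschitz constant at most $C\max(e^{t_1},e^{t_2})$, where $t_i$ is the depth of the image of $\omega x$ in the cusps of $V_i$. For $\omega\in X_\Lambda$, this image is distributed according to the volume of $V_1\times V_2$. The region $t_i>t$ has volume $O(e^{-(m_i-1)t})$, and the claim follows. ∎

## 3 The Failure of Proportionality

*Over a suitable probability space, a surface group behaves like a free group. Nielsen moves then give orbit equivalences which change the degree of a map between surfaces. Pulling back a bundle turns this degree into simplicial volume.*

*The idea of removing the surface relation along a one-ended dual forest comes from [BLPS] and from Gaboriau's measure free factors [G2]; see also [BTW] and [CGMT]. Das and Tessera [DT] studied a related dependence on integrability for central extensions of surface groups.*

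### 3.1 Cocycles of surface groups

Let $A$ be the free group on $c_1,d_1,\dots,c_h,d_h$, let $w=\prod_j[c_j,d_j]$, where $[a,b]=aba^{-1}b^{-1}$, and let
$$\Gamma=\pi_1(\Sigma_{h+2})=\bigl\langle a_1,b_1,a_2,b_2,c_1,d_1,\dots,c_h,d_h\bigm|[a_1,b_1][a_2,b_2]\,w\bigr\rangle .$$
Consider $X=(0,1]$ with Lebesgue measure. For $j\ge0$, split $I_j=(2^{-j-1},2^{-j}]$ into half-open halves $I_j^1$ and $I_j^2$, and put $J_i=\bigcup_jI_j^i$.

Let $a_i$ translate each $I_j^i$ onto $I_{j+1}$. The remaining intervals $I_j^{3-i}$ have total length $1/2$; let $a_i$ translate them onto a partition of $I_0$. Thus $a_i$ is a measure preserving bijection of $X$, and
$$a_i^{-1}I_0=X\setminus J_i,\qquad a_i^{-1}I_j\subset I_{j-1}\quad(j\ge1).\tag{2}$$
Letting all other generators act trivially, we obtain an action of $\Gamma$.

A *cocycle* with values in a countable group $H$ is a Borel map $\theta\colon\Gamma\times X\to H$ with $\theta(\gamma\gamma',x)=\theta(\gamma,\gamma'x)\theta(\gamma',x)$. Homomorphisms are examples. Let $\mathcal B$ consist of all pairs $(s,x)$ with $s$ a generator and $x\in X$, except for the pairs $(b_i,x)$ with $x\in J_i$.

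**Lemma 3.1.** *Every Borel map $\mathcal B\to H$ extends uniquely to a cocycle.*

*Proof.* A cocycle of the free group on the generators can be prescribed arbitrarily on the generators. It descends to $\Gamma$ if and only if it is trivial on the relator at every point. Put $\alpha_i(x)=\theta(a_i,a_i^{-1}x)$ and $\beta_i(x)=\theta(b_i,x)$. The condition at $x$ reads
$$\prod_{i=1}^2\Bigl(\alpha_i(x)\,\beta_i(a_i^{-1}x)\,\alpha_i(x)^{-1}\,\beta_i(x)^{-1}\Bigr)\cdot\theta(w,x)=1.\tag{3}$$
Let $x\in I_j^i$. The unknown $\beta_i(x)$ occurs exactly once in (3). By (2), every other factor is either determined by the data on $\mathcal B$ or is a value of $\beta_1$ or $\beta_2$ on $I_{j-1}$. By induction on $j$, the equations have a unique solution, and it is Borel. ∎

For $\tau\in\operatorname{Aut}(A)$, let $\theta_\tau\colon\Gamma\times X\to\Gamma$ be the cocycle with $\theta_\tau(s,x)=\tau(s)$ for the generators $s$ of $A$, and $\theta_\tau(s,x)=s$ on the rest of $\mathcal B$. The automorphism $\tau$ is not required to preserve $w$.

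**Lemma 3.2.** *We have $\theta_\tau(\gamma,x)x=\gamma x$. For each $x$, the map $\theta_\tau(\cdot,x)$ is a bijection of $\Gamma$ with inverse $\theta_{\tau^{-1}}(\cdot,x)$.*

*Proof.* Let $\kappa$ be the homomorphism from $\Gamma$ to the free group on $a_1,a_2$ that kills the other generators. The cocycles $\kappa\circ\theta_\tau$ and $\kappa$ agree on $\mathcal B$, hence everywhere. Since the action factors through $\kappa$, the first claim follows.

Consequently $(\gamma,x)\mapsto\theta_{\tau^{-1}}(\theta_\tau(\gamma,x),x)$ is a cocycle. As $A$ acts trivially, it agrees on $\mathcal B$ with the cocycle $(\gamma,x)\mapsto\gamma$, so the two are equal. The same holds with $\tau$ and $\tau^{-1}$ exchanged. ∎

### 3.2 Orbit equivalent bundles

Let $Y\to\Sigma$ be a smooth bundle with aspherical fibre $F$ over a surface of positive genus. Put $Q=\pi_1(\Sigma)$, and let $q\colon\pi_1(Y)\to Q$ be the induced map.

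A homomorphism $\rho\colon A\to Q$ with $\rho(w)=1$ extends to $\Gamma$ by $\rho(a_i)=\rho(b_i)=1$. The extension is induced by a smooth map $\Sigma_{h+2}\to\Sigma$, whose degree we denote by $\deg\rho$. Let $M(\rho)$ be the pullback of $Y$ along this map. It is aspherical, with fundamental group
$$G(\rho)=\{(\gamma,y)\in\Gamma\times\pi_1(Y):\rho(\gamma)=q(y)\}.$$
The map $M(\rho)\to Y$ is a diffeomorphism on each fibre and so has degree $\deg\rho$. Hence
$$\|M(\rho)\|\ge|\deg\rho|\cdot\|Y\|.\tag{4}$$

**Proposition 3.3.** *Let $\rho,\rho'\colon A\to Q$ be homomorphisms that kill $w$, and suppose that $\rho=\rho'\circ\tau$ for some $\tau\in\operatorname{Aut}(A)$. Then $G=G(\rho)$ and $G'=G(\rho')$ admit a weak-$L^1$-coupling with a common fundamental domain.*

*Proof.* Both groups act on $X$ through $\Gamma$. The cocycles $\rho'\circ\theta_\tau$ and $\rho$ agree on $\mathcal B$, hence everywhere. Therefore
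$$\Theta\bigl((\gamma,y),x\bigr)=\bigl(\theta_\tau(\gamma,x),y\bigr)$$
defines a cocycle $G\times X\to G'$. By Lemma 3.2, each $\Theta(\cdot,x)$ is a bijection, whose inverse $\Theta'(\cdot,x)$ is obtained in the same way from $\tau^{-1}$.

Let $G\times G'$ act on $\Omega=X\times G'$ by
$$(g,g')\cdot(x,u)=\bigl(gx,\ \Theta(g,x)\,u\,g'^{-1}\bigr).$$
This preserves the product of Lebesgue measure and counting measure. The set $X\times\{1\}$ is a fundamental domain for $G'$. For each $(x,u)$ there is exactly one $g$ with $\Theta(g,x)=u^{-1}$, so $G$ acts freely with the same fundamental domain. For $\omega=(x,1)$ we find
$$\varphi_\omega(g)=\Theta(g^{-1},x)^{-1},\qquad \psi_\omega(g')=\Theta'(g'^{-1},x)^{-1}.$$

By symmetry, it remains to estimate $\Theta$ on generators. The group $G$ is generated by the $(a_i,1)$ and $(b_i,1)$, one lift of each generator of $A$, and finitely many elements $(1,y)$. For all of these except the $(b_i,1)$, the value of $\Theta$ is independent of $x$.

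Let $x\in I_j$. By (3), $\theta_\tau(b_i,x)$ is a word in $a_1,a_2,b_1,b_2,\tau(w)$ of length at most $\ell_j$, where $\ell_{-1}=1$ and $\ell_j=2\ell_{j-1}+6$. Thus $\ell_j\le14\cdot2^j$. All five letters lie in $\ker\rho'$, which embeds into $G'$ by $\gamma\mapsto(\gamma,1)$. So $\Theta((b_i,1),x)$ has length at most $C2^j$ in $G'$. Since $I_j$ has measure $2^{-j-1}$, this length exceeds $t$ only on a set of measure $O(1/t)$. ∎

### 3.3 Unbounded simplicial volume

*Proof of Theorem C (1).* Let $T\to S^1$ be the mapping torus of a pseudo-Anosov mapping class of $\Sigma_2$. It is hyperbolic [T2]. Let $K$ be a point if $n=6$, and a closed hyperbolic $(n-6)$-manifold if $n\ge8$. Then
$$Y=T\times T\times K\longrightarrow S^1\times S^1$$
is a bundle with aspherical fibre $\Sigma_2\times\Sigma_2\times K$, and $\|Y\|>0$.

Take $h=2$, and define $\rho_k\colon A\to\mathbb Z^2$ by
$$c_1\mapsto(1,0),\qquad d_1\mapsto(0,k),\qquad c_2\mapsto(0,1),\qquad d_2\mapsto(0,0).$$
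These homomorphisms kill $w$, and $\deg\rho_k=\sum_j\det(\rho_k(c_j),\rho_k(d_j))=k$. By (4), the manifolds $M_k=M(\rho_k)$ satisfy $\|M_k\|\ge k\|Y\|$.

On the other hand, $\rho_k=\rho_l\circ\tau$, where $\tau$ maps $d_1$ to $d_1c_2^{k-l}$ and fixes the other generators. Proposition 3.3 provides the couplings. ∎

### 3.4 Dimension four

We need two known results.

- For $f,g\ge2$ we have $\|\Sigma_f\times\Sigma_g\|=24(f-1)(g-1)$ [B2].
- There is a $\Sigma_f$-bundle $Y$ over $\Sigma_g$, with $f,g\ge2$, such that $\|Y\|>6\chi(Y)=24(f-1)(g-1)$. Bucher and Campagnolo proved this for Atiyah–Kodaira bundles [BC, Theorem 1.3].

We also need to know how much a handle with trivial monodromy can contribute.

**Lemma 3.4.** *Let $U$ be a compact oriented connected manifold with boundary $F\times S^1$. Let $N_m$ be obtained from $U$ by attaching the product of $F$ with a surface of genus $m$ with one boundary circle. Then $\limsup_m\|N_m\|/m\le\|F\times\Sigma_2\|$.*

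*Proof.* Let $Z$ be the infinite cyclic covering of $F\times\Sigma_2$ dual to a non-separating simple closed curve. It is a chain of blocks $Z_i$, each the product of $F$ with a two-holed torus, and a deck transformation $t$ maps $Z_i$ to $Z_{i+1}$. Write $Z_{[a,b]}=Z_a\cup\dots\cup Z_b$.

Let $z$ be a real fundamental cycle of $F\times\Sigma_2$, and lift its simplices to obtain a finite chain $\hat z$ on $Z$. As $\partial\hat z$ projects to zero, $\partial\hat z=y-ty$ for a finite chain $y$. Choose $r$ such that $\hat z$ and $y$ lie in $Z_{[-r,r]}$. For $m\ge2r+2$, put $z_m=\sum_{i=0}^{m-1}t^i\hat z$. Then $\partial z_m=y-t^my$. We view $z_m$ as a chain on
$$N_{m+2r+1}=U\cup Z_{[-r,m+r]}\cup(F\times D^2).$$
It is a cycle relative to the disjoint subsets
$$U'=U\cup Z_{[-r,r]},\qquad V'=Z_{[m-r,m+r]}\cup(F\times D^2).$$

Near an interior point of $Z_{r+1}$, the chain $z_m$ agrees with the full lift of $z$, so it has local degree one there. The complement of $U'\cup V'$ is connected. Hence the relative class of $z_m$ is the image of the fundamental class, and its boundary vanishes in the homology of $U'\sqcup V'$. Thus $y=\partial u$ in $U'$ and $t^my=\partial v$ in $V'$.

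Up to homeomorphism, the pairs $(U',y)$ and $(V',t^my)$ do not depend on $m$. So $u$ and $v$ can be chosen with norms independent of $m$. The cycle $z_m-u+v$ still has local degree one and is therefore a fundamental cycle. This gives $\|N_{m+2r+1}\|\le m|z|+C$. Divide by $m$, let $m\to\infty$, and take the infimum over $z$. ∎

*Proof of Theorem C (2).* Let $Y\to\Sigma_g$ be the bundle above. Choose a connected $k$-sheeted covering of $\Sigma_g$. Its genus is $g_k=k(g-1)+1$. Put $h=2g+g_k$, and define $\rho_k,\rho_k'\colon A\to Q=\pi_1(\Sigma_g)$ as follows.

- Both map $c_1,\dots,c_{2g}$ to a generating set of $Q$ and kill $d_1,\dots,d_{2g}$.
- On the remaining $g_k$ pairs of generators, $\rho_k$ is the homomorphism induced by the covering, whereas $\rho_k'$ is trivial.

Both homomorphisms kill $w$. For each of the last $2g_k$ generators $s$, choose a word $u_s$ in $c_1,\dots,c_{2g}$ with $\rho_k'(u_s)=\rho_k(s)$. Let $\tau$ send each such $s$ to $su_s$ and fix the other generators. Then $\tau$ is an automorphism and $\rho_k=\rho_k'\circ\tau$, so Proposition 3.3 applies.

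The first $2g$ handles do not contribute to the degree, because on them the map factors through a free group. Hence $\deg\rho_k=k$, and $\|M(\rho_k)\|\ge k\|Y\|$ by (4).

The manifold $M(\rho_k')$ is the manifold $N_{g_k+2}$ of Lemma 3.4, for a piece $U$ that does not depend on $k$. Therefore
$$\limsup_{k\to\infty}\frac{\|M(\rho_k')\|}{k}\le(g-1)\,\|\Sigma_f\times\Sigma_2\|=24(f-1)(g-1)<\|Y\|.$$
So $\|M(\rho_k')\|<\|M(\rho_k)\|$ for large $k$. ∎

### 3.5 Consequences and open cases

The examples in dimensions $4$ and $6$ have equal, non-zero Euler characteristics; in dimension $6$ the value is $-24$. By Gaboriau's theorem, every coupling between their fundamental groups has equal covolumes. So whenever their simplicial volumes differ, *no* coupling satisfies (P). The integral foliated simplicial volume dominates the simplicial volume [LP], so it is unbounded along the sequence $(M_k)$ as well.

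The following problems are not decided here:

- whether (P) holds for all couplings of aspherical manifolds in dimensions $3$, $5$ and $7$;
- whether it holds for all $L^1$-couplings of aspherical manifolds;
- the optimal exponent in Theorem A, which for $n\geq 4$ lies between $\lfloor n/2\rfloor-1$ and $n-1$;
- whether arbitrary couplings of aspherical manifolds preserve the vanishing of the simplicial volume, and whether they force equal dimensions when both simplicial volumes are positive (the second part of [BFS, Question 1.14]).
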